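\documentclass[aps,pra,preprint]{revtex4-2}
\usepackage{amsmath,amssymb,braket}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Nph}{N_{\text{ph}}}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Phase Error Rate Analysis for Quantum Key Distribution from All Phases and All Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum key distribution (QKD) bounds an eavesdropper's information through the phase error rate. Sending-or-not-sending twin-field QKD (SNS-TFQKD) and mode-pairing QKD (MP-QKD) estimate this rate from decoy events inside a phase window, and Zhou \emph{et al.} showed how to remove the error caused by the window's width. We extend their formula to a family of finite-key bounds against coherent attacks. In both protocols, an explicit weight on the phases gives the same mean as any given window with strictly smaller fluctuations. In MP-QKD, pairing clicks at random in blocks of $k$ makes every pair in a block usable for estimation. With three intensities and a decoy fraction at most $\gamma$, certifying the phase error rate of a lossy, misaligned channel to accuracy $\gamma$ then takes $O(\gamma^{-8}/k)$ clicks, and only $O(\gamma^{-5})$ once $k$ exceeds a constant times $1/\gamma$. We prove matching lower bounds. In particular, every analysis of the usual neighbor pairing needs $\Omega(\gamma^{-8})$ clicks. Only classical postprocessing is changed.
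\end{abstract}

\maketitle

\section{Introduction}
Quantum key distribution (QKD) \cite{BB84} lets Alice and Bob share a key whose secrecy does not depend on the computing power of the eavesdropper Eve. Decoy states \cite{decoy} make it practical with laser pulses, and measurement-device-independent QKD \cite{MDI} hands the detectors to an untrusted party, Charlie. Twin-field QKD \cite{TF}, including its sending-or-not-sending form (SNS-TFQKD) \cite{SNS}, exceeds the repeaterless bound \cite{PLOB}. Mode-pairing QKD (MP-QKD) \cite{MP,AMDI} does so without global phase locking, but it has large finite-size corrections \cite{Wang}.

Both SNS-TFQKD and MP-QKD estimate the phase error rate from decoy events whose phase difference lies within $\Delta$ of $0$ or $\pi$. Zhou \emph{et al.} \cite{Zhou} showed that the resulting rate $e_{\text{ph}}^\Delta$ can be replaced by
\begin{equation}
e_{\text{ph}}=\frac{e_{\text{ph}}^\Delta}{\sinc\Delta}+\frac12\Big(1-\frac1{\sinc\Delta}\Big),\qquad \sinc\Delta=\frac{\sin\Delta}{\Delta}. \label{old}
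\end{equation}
Two losses remain. All phases in the window count equally, although they are not equally informative. In MP-QKD, moreover, a decoy click contributes interference data only if its partner happens to be a decoy click too.

The second loss has been addressed before. The first asynchronous protocol matched decoy clicks with each other, under an assumption of independent and identical distributions \cite{AMDI}. Later versions secure against coherent attacks delete some clicks and pair the remaining neighbors \cite{filter,Lu}, and a re-pairing strategy for the test basis has also been proposed \cite{repair}. Other recent work sharpens the statistics of decoy-state QKD \cite{sharp} or optimizes finite-key bounds numerically \cite{num}.

Here we treat both losses. We replace the window by a weight, recover Eq.~(\ref{old}) as a special case, and find the best weight. Our main result concerns MP-QKD. If the key pairs are drawn at random from blocks of $k$ clicks, all overlapping pairs can be used for estimation, even against coherent attacks. The number of clicks needed for accuracy $\gamma$ falls from order $\gamma^{-8}$ to $\gamma^{-8}/k$, and to $\gamma^{-5}$ for $k\gtrsim1/\gamma$. These orders are optimal. No better treatment of the test data can reach them while the key pairs are neighbors.

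Several tools come from earlier work: mismatched-basis data \cite{LT}, operator inequalities between emitted states \cite{Maeda}, random pairing as in round-robin QKD \cite{RR}, averages over all pairs \cite{Hoeffding}, and product supermartingales \cite{bet}. To our knowledge, the optimal weight, the two MP-QKD estimators and the lower bounds are new.

Section~\ref{general} develops the general analysis. Section~\ref{apply} applies it to the two protocols and states the main result, and Sec.~\ref{end} concludes. The Appendices prove the upper and lower bounds on the number of clicks.

\section{The weighted phase error analysis}\label{general}
In each round Alice and Bob independently choose intensities $\alpha,\beta\in\{0,\nu,\mu\}$, where $0<\nu<\mu$, with probabilities $p_0,p_\nu,p_\mu$. They send coherent pulses with uniform phases $\theta^a,\theta^b$, and we put $\phi=\theta^a-\theta^b$. Charlie announces either no click or a click with sign $s=\pm1$, naming the detector. After all announcements, a round becomes a test round if $\alpha$ or $\beta$ equals $\nu$, and otherwise with probability $t>0$. The intensities and phases of test rounds are disclosed. The other rounds are code rounds. We write $\rho$ for the average state emitted in a round, which is diagonal in the photon numbers.

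The phases of code rounds stay secret, so these rounds emit mixtures of Fock states. In the equivalent entanglement-based scheme, a register records their intensities and photon numbers coherently. Measuring it reproduces the actual protocol. The component in which exactly one party chooses $\mu$ and one photon is emitted is
\begin{equation}
\sqrt\kappa\,\big(\ket{\mathsf a}\ket{10}+\ket{\mathsf b}\ket{01}\big),\qquad \kappa=(1-t)p_\mu p_0\,\mu\e^{-\mu}, \label{code}
\end{equation}
where the register states $\ket{\mathsf a},\ket{\mathsf b}$ name the sender.

The clicks are divided into disjoint blocks using only Charlie's announcements. Each block is measured separately. Its outcome $o$ contains the disclosed data, the number $Z$ of raw key bits, the number $U$ of untagged bits and the number $X$ of phase errors, with $0\le X\le U\le Z$. The last two are defined in Sec.~\ref{apply} and are not observed in the actual protocol. We want to bound their totals $N_1=\sum_bU_b$ and $\Nph=\sum_bX_b$.

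Fix all announcements. Let $\varsigma(o)$ be the subnormalized state emitted by a block when its outcome is $o$. For a function $Y$ of $o$, define
\begin{equation}
\hat Y=\sum_oY(o)\,\varsigma(o),
\end{equation}
with integrals over phases understood. For a block of $k$ clicks, $\hat1=\rho^{\otimes k}$. Products of variables from different rounds become tensor products, and we omit the factor $\rho$ for uninvolved rounds. We call two functions $W,W'$ of the disclosed data \emph{admissible} if
\begin{equation}
\hat X\le\hat W,\qquad \hat W'\le\hat U. \label{adm}
\end{equation}

Any coherent attack assigns to the fixed announcements a positive operator on all emitted modes. Contract it with the states $\varsigma(o_{b'})$ of the blocks $b'<b$, and with $\rho$ on the other rounds outside block $b$. This leaves an operator $M\ge0$ on block $b$, and
\begin{equation}
\E[Y_b\mid\text{announcements},o_1,\dots,o_{b-1}]=\frac{\Tr(M\hat Y_b)}{\Tr(M\rho^{\otimes k})}. \label{cond}
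\end{equation}
For admissible statistics, $Y_b=X_b-W_b$ and $Y_b=W'_b-U_b$ therefore have nonpositive conditional means. Suppose both are always at least $-\omega$, and fix $0<\lambda<1/\omega$ before any data are disclosed. Then $\E\prod_b(1+\lambda Y_b)\le1$, and Markov's inequality gives
\begin{equation}
\sum_b\ln(1+\lambda Y_b)\le L,\qquad L=\ln(1/\varepsilon), \label{log}
\end{equation}
except with probability $\varepsilon$. For $y\ge-\lambda\omega$ we have $\ln(1+y)\ge y-y^2/[2(1-\lambda\omega)]$. Hence, except with probability $2\varepsilon$,
\begin{align}
\Nph&\le\Nph^U=\sum_bW_b+\frac L\lambda+\frac{\lambda}{2(1-\lambda\omega)}\sum_b\max\{W_b^2,(Z_b-W_b)^2\},\nonumber\\
N_1&\ge N_1^L=\sum_bW'_b-\frac L\lambda-\frac{\lambda}{2(1-\lambda\omega)}\sum_b\max\{W_b'^2,(Z_b-W'_b)^2\}. \label{finite}
\end{align}
Put $\bar e=\Nph^U/N_1^L$, and abort unless $N_1^L>0$ and $0\le\bar e<1/2$. The standard argument from the entropic uncertainty relation \cite{EUR} turns these bounds into a $(2\sqrt{2\varepsilon}+\varepsilon_{\text{PA}}+\varepsilon_{\text{cor}})$-secure key of length
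\begin{equation}
N_1^L[1-H_2(\bar e)]-\text{leak}_{\text{EC}}-\log_2\frac2{\varepsilon_{\text{cor}}}-2\log_2\frac1{2\varepsilon_{\text{PA}}}, \label{key}
\end{equation}
where $H_2$ is the binary entropy and $\text{leak}_{\text{EC}}$ is the error correction leakage.

It remains to construct admissible statistics. Let $P_{\alpha\beta}$ be the prior probability of a test round with intensities $(\alpha,\beta)$. Let $I_{\alpha\beta}$ equal $\e^{\alpha+\beta}/P_{\alpha\beta}$ on such a round and zero otherwise, so that
\begin{equation}
\hat I_{\alpha\beta}=\sum_{m,m'}\frac{\alpha^m\beta^{m'}}{m!\,m'!}\ket{mm'}\bra{mm'}.
\end{equation}
Write $O=I_{00}$ and $J=I_{\nu\nu}$. The usual decoy combinations \cite{decoy} are
\begin{equation}
A^+=\frac{I_{\nu0}-O}{\nu},\qquad A^-=\frac{\mu A^+-(\nu/\mu)(I_{\mu0}-O)}{\mu-\nu},
\end{equation}
and likewise $B^\pm$ for Bob. The operators $\hat A^\pm$ are diagonal and supported on $\ket{m0}$ with $m\ge1$. Their entries are $\nu^{m-1}/m!$ and $(\mu\nu^{m-1}-\nu\mu^{m-1})/[(\mu-\nu)m!]$, respectively. Thus
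\begin{equation}
\hat A^-\le\ket{10}\bra{10}\le\hat A^+,\qquad \hat B^-\le\ket{01}\bra{01}\le\hat B^+. \label{AB}
\end{equation}
In particular, $G=A^-+B^-$ satisfies $\hat G\le\Pi=\ket{10}\bra{10}+\ket{01}\bra{01}$.

For a function of $x\in[-1,1]$, let $\av\cdot$ denote its average at $x=\cos\delta$ with $\delta$ uniform. A \emph{weight} is a bounded function $w\ge0$ with $\av{xw}=-1/2$. Its \emph{offset} is $c=\av w-1/2=\av{(1+x)w}\ge0$. For a reference phase $\chi$, define
\begin{equation}
F(\chi)=\frac{J\,w\big(s\cos(\phi-\chi)\big)-\av w\,O}{\nu},\qquad \sigma=s\ket{01}\bra{10}.
\end{equation}
The operator of $Jw$ is positive because $w\ge0$. It is block diagonal in the total photon number because $w$ depends on the phases only through $\phi$. Its vacuum block is cancelled by $\av w\hat O$. Its one-photon block has diagonal entries $\nu\av w$, and the coefficient of $\ket{10}\bra{01}$ is $\nu s\e^{\ii\chi}\av{xw}$. Dropping the other blocks gives
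\begin{equation}
\hat F(\chi)\ge\av w\,\Pi-\tfrac12\big(\e^{\ii\chi}\sigma^\dagger+\e^{-\ii\chi}\sigma\big). \label{F}
\end{equation}

\section{Application to SNS-TFQKD and MP-QKD}\label{apply}

\subsection{Applying the analysis to SNS-TFQKD}
Here a block is one click, and the untagged bits come from the component (\ref{code}). A phase error is the outcome $(\ket{\mathsf a}-s\ket{\mathsf b})/\sqrt2$ of the conjugate measurement. Then $\hat U=\kappa\Pi$ and $\hat X=\kappa(\Pi-\sigma-\sigma^\dagger)/2$. By Eqs.~(\ref{AB}) and (\ref{F}),
\begin{equation}
W=\kappa[F(0)-cG],\qquad W'=\kappa G \label{SNS}
\end{equation}
are admissible. Only $\kappa$ and the $P_{\alpha\beta}$ entered the derivation, so it also covers the usual arrangement in which each party selects decoy windows in advance. Since $X\in\{0,1\}$ and $W=0$ on code rounds, Eq.~(\ref{log}) can be solved without further loss:
\begin{equation}
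\Nph\le\frac{L-\sum_b\ln(1-\lambda W_b)}{\ln(1+\lambda)}.
\end{equation}

Postselection with half-width $\Delta\le\pi/2$ corresponds to
\begin{equation}
w_\Delta(x)=\frac{\pi}{2\sin\Delta}\,\mathbf 1[x\le-\cos\Delta],\qquad c=\frac12\Big(\frac1{\sinc\Delta}-1\Big).
\end{equation}
For this weight, $\E F(0)/\E G$ is the usual decoy bound on $e_{\text{ph}}^\Delta$ divided by $\sinc\Delta$. So $\E W/\E W'$ is the bound that Ref.~\cite{Zhou} obtains from Eq.~(\ref{old}).

To compare weights, suppose the $(\nu,\nu)$ clicks show a sinusoidal fringe of visibility $v<1$. That is, $x=s\cos\phi$ has density $1+vx$ relative to $\av\cdot$. Security does not depend on this assumption. At fixed $c$ the mean of $W$ is fixed, and its second moment increases with
\begin{equation}
S(w)=\av{(1+vx)w^2}.
\end{equation}
Writing $y_\pm=\max\{\pm y,0\}$, consider
\begin{equation}
w_*(x)=\frac{(\tau_0-\tau_1x)_+}{1+vx}. \label{opt}
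\end{equation}
Every offset $c>0$ occurs in this family. To see this, take $(\tau_0,\tau_1)\propto(\sin\vartheta,\cos\vartheta)$ and increase $\vartheta$ from $-\pi/4$. The ratio $c=\av{(1+x)w_*}/(-2\av{xw_*})$ starts from zero and is continuous. It diverges at the first zero of $\av{xw_*}$, which occurs before $\vartheta=\pi$.

If another weight $w$ has the same offset, then $\av{(w-w_*)(\tau_0-\tau_1x)}=0$, and so
\begin{equation}
S(w)-S(w_*)=\av{(1+vx)(w-w_*)^2}+2\av{w\,(\tau_0-\tau_1x)_-}\ge0.
\end{equation}
Equality requires $w=w_*$ almost everywhere. Since $w_*$ is continuous, \emph{every window is beaten by a weight (\ref{opt}) with the same mean and strictly smaller variance}.

If the offset is also free, the choice $\tau_0=0$ gives a closed form:
\begin{equation}
S(w_*)=\frac{\pi v^2/4}{\frac{\arccos(-v)}{\sqrt{1-v^2}}-\frac\pi2-v},\qquad
S(w_\Delta)=\frac{\pi(\Delta-v\sin\Delta)}{4\sin^2\Delta}\ge\frac\pi2\sqrt{\frac{1-v}6}.
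\end{equation}
The inequality follows from $\Delta\ge\sin\Delta+\sin^3\Delta/6$. At $v=0.9$, $S(w_*)\approx0.172$, whereas the best window gives about $0.226$. As $v\to1$ the ratio tends to $\pi/\sqrt3\approx1.81$.

\subsection{Applying the analysis to MP-QKD}
Alice and Bob divide the clicks into blocks of even size $k$, each within the maximal pairing interval. The size may vary between blocks. After Charlie's announcements, they draw a uniformly random perfect matching in each block. For $k=2$ this is neighbor pairing. A matched pair of code rounds gives a raw key bit if each party used $\mu$ exactly once, and the position of that pulse determines the bit \cite{MP}.

A matched pair $(i,j)$ is untagged if its registers lie in the span of $\ket{\mathsf{ab}}$ and $\ket{\mathsf{ba}}$. This test commutes with sifting and with the key measurement. A phase error is the outcome $(\ket{\mathsf{ab}}-s_is_j\ket{\mathsf{ba}})/\sqrt2$. Let $\Pi_{ij}$ project onto the span of $\ket{10,01}$ and $\ket{01,10}$. Each pair is matched with probability $1/(k-1)$, so
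\begin{equation}
\hat U=\frac{\kappa^2}{k-1}\sum_{i<j}\Pi_{ij},\quad
\hat X=\frac{\kappa^2}{k-1}\sum_{i<j}\Pi^-_{ij},\quad
\Pi^-_{ij}=\frac{\Pi_{ij}-\sigma_i^\dagger\sigma_j-\sigma_j^\dagger\sigma_i}2. \label{UX}
\end{equation}
The projectors $\Pi_{ij}^-$ of overlapping pairs do not commute. This causes no difficulty, because Eq.~(\ref{adm}) involves only their sum.

We first bound $U$. Expanding $(\hat A_i^+-\ket{10}\bra{10})\otimes(\hat B_j^+-\ket{01}\bra{01})\ge0$ and using Eq.~(\ref{AB}) shows that $\hat G_{ij}\le\Pi_{ij}$ for
\begin{equation}
G_{ij}=\big(A_i^-B_j^++A_i^+B_j^--A_i^+B_j^+\big)+(i\leftrightarrow j).
\end{equation}
To bound $X$, put $x_{ij}=s_is_j\cos(\phi_i-\phi_j)$ and
\begin{equation}
F_{ij}=\frac{J_iJ_jw(x_{ij})}{\nu^2}-\av w\Big[\frac{O_iJ_j+J_iO_j-O_iO_j}{\nu^2}+A_i^+A_j^++B_i^+B_j^+\Big].
\end{equation}
The operator of the first term is positive. It connects Fock states $\mathbf m=(m_i^a,m_i^b,m_j^a,m_j^b)$ only if they differ by a multiple of $\mathbf d=(1,-1,-1,1)$. It is therefore a direct sum of positive blocks, one for each class modulo $\mathbf d$.

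If one round is empty, or one party emits nothing, both $\mathbf m\pm\mathbf d$ have a negative entry. Such a state forms a class by itself, and the second term of $F_{ij}$ cancels exactly these blocks. The states $\ket{10,01}$ and $\ket{01,10}$ form another class, with diagonal entries $\av w$ and off-diagonal entries $-s_is_j/2$. Dropping the remaining blocks gives $\hat F_{ij}\ge\Pi_{ij}^-+c\,\Pi_{ij}$. We obtain the admissible \emph{all-pairs statistics}
\begin{equation}
W^{\text{all}}=\frac{\kappa^2}{k-1}\sum_{i<j}(F_{ij}-c\,G_{ij}),\qquad
W'=\frac{\kappa^2}{k-1}\sum_{i<j}G_{ij}. \label{all}
\end{equation}
The sums include the pairs that were not matched.

The interference term of $F_{ij}$ still needs four decoy pulses. In long blocks two suffice, because a $(\mu,\mu)$ test round can serve as a phase reference. Let $y=s\e^{\ii\phi}/t$ on such a round and $y=0$ otherwise. Fix any $a\ge0$ and put $D=\kappa\sigma-a\hat y$.

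The Cauchy--Schwarz inequality gives $|\bra f\hat y\ket{f'}|^2\le\bra f\rho\ket f\bra{f'}\rho\ket{f'}$ for all vectors. Also $\kappa\le\bra{10}\rho\ket{10}=\bra{01}\rho\ket{01}$. So $\tilde D=\rho^{-1/2}D\rho^{-1/2}$ has norm at most $1+a$. Expanding $(\sum_i\tilde D_i)^\dagger(\sum_i\tilde D_i)\ge0$ and conjugating with $(\rho^{1/2})^{\otimes k}$, we find
\begin{equation}
-\kappa^2\sum_{i\ne j}\sigma_i^\dagger\sigma_j\le k(1+a)^2\rho^{\otimes k}+\sum_{i\ne j}\big[a^2\hat y_i^\dagger\hat y_j-a\kappa(\sigma_i^\dagger\hat y_j+\text{h.c.})\big]. \label{CS}
\end{equation}
Now apply Eq.~(\ref{F}) to round $i$ with $\chi=\arg y_j$, and average over round $j$. Since $\hat G\le\Pi$, the operator of $2|y_j|[F_i(\arg y_j)-\av wG_i]$ is at least $-(\sigma_i^\dagger\hat y_j+\text{h.c.})$. Finally, $\sum_{i<j}\Pi_{ij}\le\sum_{i\ne j}\hat A_i^+\hat B_j^+$. Inserting these three bounds into Eq.~(\ref{UX}) shows that $W^{\text{all}}$ may be replaced by the \emph{reference statistic}
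\begin{align}
W^{\text{ref}}=\frac1{2(k-1)}\Big\{k(1+a)^2+\sum_{i\ne j}\Big[&\kappa^2A_i^+B_j^++a^2y_i^*y_j\nonumber\\
&+2a\kappa|y_j|\big(F_i(\arg y_j)-\av wG_i\big)\Big]\Big\}. \label{ref}
\end{align}
No assumption about Charlie's treatment of the reference rounds was needed.

\subsection{The amount of data needed in MP-QKD}
We assess performance on the following model channel. Each arm has transmittance $\eta\le1/2$. Charlie reports a click when exactly one photon arrives, and measures it in the basis $(\e^{\ii\psi}\ket{10}\pm\ket{01})/\sqrt2$. Misalignment multiplies each result by an independent sign $f_i$ of mean $V\in(0,1)$. The phase error rate of a pair is then $e_0=(1-V^2)/2$. Charlie reports the first $n$ clicks of a long run, and we measure the amount of data by $n$. Our estimators need $\psi$ to be constant only within each block, whereas the lower bounds below hold even if $\psi$ is fixed and known.

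For two $(\nu,\nu)$ clicks, $x_{ij}$ has density $1+vx$ with $v=V^2/2$. So the weight (\ref{opt}) already improves on every window at $k=2$. For larger $k$, let $\varrho$ be the probability that a click has intensities $(\nu,\nu)$. The interference term of $W^{\text{all}}$ is a fixed multiple of $Q=(k-1)^{-1}\sum w(x_{ij})$, summed over pairs of such clicks. Counting identical, overlapping and disjoint pairs, and using the Cauchy--Schwarz inequality, gives
\begin{equation}
\sum_b\E Q_b^2\le\frac{n\varrho^2S(w)}2\cdot\frac{[1+(k-2)\varrho]^2}{k-1},
\end{equation}
with equality at $k=2$. The mean $\sum_b\E Q_b$ does not depend on $k$.

For example, $\mu=0.4$, $\nu=0.03$, $p_\mu=0.3$ and $p_\nu=0.25$ give $\varrho\approx p_\nu^2\nu/(p_\mu\mu+p_\nu\nu)\approx0.015$ at high loss. This second moment then falls by a factor above $7$ for $k=10$ and above $14$ for $k=32$. About ten clicks per pairing interval at 300--400~km are estimated in Ref.~\cite{AMDI}.

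To account for all terms, including the bias and cost of the decoys, fix $\varepsilon\le1/20$. We say that a protocol with $p_\nu,t\le\gamma$ and any $\nu\in(0,\mu)$ \emph{certifies accuracy $\gamma$ with range $k$} if its estimate $\bar e$ has two properties.
\begin{enumerate}
\item[(i)] Under every attack, $\Pr[\Nph>\bar eN_1]\le2\varepsilon$.
\item[(ii)] On the model channel, with probability at least $0.9$, we have $\bar e\le e_0+\gamma$ and $N_1\ge\gamma^{-3}$, and at least half of the untagged pairs join clicks fewer than $k$ places apart in the list of clicks.
\end{enumerate}
An abort counts as $\bar e=1$, and the condition on $N_1$ excludes trivially short keys. The key pairs may be chosen using click positions, public coins and disclosed intensities. The estimate may be any function of the public record and of all intensities and phases outside the key pairs. Let $n_*(\gamma,k)$ be the least $n$ for which such a protocol exists.

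\medskip\noindent\textbf{Theorem.} \emph{There are positive constants $C,C_1,C_2$, depending only on $\mu$, $p_\mu/p_0$ and $V$, such that for all sufficiently small $\gamma$ and even $k\ge2$,}
\begin{align}
\frac{\gamma^{-8}}{Ck}\le n_*(\gamma,k)&\le\frac{CL\,\gamma^{-8}}k &&\text{if }k\le C_1/\gamma,\label{T1}\\
\frac{\gamma^{-5}}C\le n_*(\gamma,k)&\le CL\,\gamma^{-5}&&\text{if }k\ge C_2/\gamma.\label{T2}
\end{align}
\emph{The upper bounds are attained by clipped versions of $W^{\text{all}}$ and $W^{\text{ref}}$, respectively. In both cases $N_1^L$ is a fraction $1-O(\gamma)$ of the mean number of untagged bits obtained without any test rounds.}
\medskip

Appendix~\ref{upper} proves the upper bounds and Appendix~\ref{lower} the lower bounds.

Neighbor pairing \cite{MP,Wang,Zhou} has range $2$. For small $\gamma$, so do the filtered rules of Refs.~\cite{filter,Lu}, which delete only clicks involving a decoy pulse, a fraction $O(\gamma)$ of the total. All of them therefore need $\Omega(\gamma^{-8})$ clicks. This remains true with sharper concentration inequalities, numerical optimization, or any re-pairing of decoy clicks that leaves the key pairs in place. Equation~(\ref{T1}) gains a factor of order $k$ over this barrier. Equation~(\ref{T2}) improves the attainable accuracy from order $n^{-1/8}$ to $n^{-1/5}$, provided blocks of order $n^{1/5}$ clicks are available. The first term of Eq.~(\ref{key}) then has a relative finite-size loss $O(n^{-1/5})$.

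\section{Conclusion}\label{end}
We have extended the phase error formula of Ref.~\cite{Zhou} to finite-key bounds that weight the phases and, in MP-QKD, use all pairs in a block. The optimal weight improves both protocols by a constant factor. Random pairing gives MP-QKD a gain that grows with the block size and is optimal in order.

The security bounds hold for every attack, but the performance results have a narrower scope. The model omits dark counts and drift within a block, and we have not simulated key rates. When a pairing interval rarely holds four clicks, only the gain from the weight remains. The constant term of $W^{\text{ref}}$ adds roughly $10^2/k$ to the phase error rate in our example, so $W^{\text{all}}$ is the useful choice for moderate $k$. The lower bounds concern phase error certification with three intensities, and they locate the transition between the two regimes only up to a constant factor in $k$.

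\appendix

\section{Proof of the upper bounds}\label{upper}
Take $\nu=p_\nu=t=\gamma$, any fixed weight, and blocks of $k=O(1/\gamma)$ consecutive clicks. We prove accuracy $O(\gamma)$. Rescaling $\gamma$ by a constant then gives the theorem.

\emph{Means.} Let $q$ be the click probability, $g=\eta/q$, and $\zeta$ the probability that a click has intensities $(\mu,\mu)$. The quantities $g,\zeta,\kappa$ are of order one and within $O(\gamma)$ of their values without test rounds. On the model channel, $O=0$ on every click, and
\begin{gather}
\E A^\pm=\E B^\pm=g+O(\gamma),\qquad \E y=\tfrac12\zeta V\e^{\ii\psi},\qquad \E|y|=\zeta,\nonumber\\
\E F(\chi)=2g\av w-gV\cos(\chi-\psi)+O(\gamma).
\end{gather}
Clicks are independent given $\psi$. Hence $\E G_{ij}=2g^2+O(\gamma)$ and
\begin{equation}
\E F_{ij}=4g^2\big(\av w-V^2/4\big)-2g^2\av w+O(\gamma)=2g^2(c+e_0)+O(\gamma).
\end{equation}
In Eq.~(\ref{ref}), choose $a=2\kappa g/\zeta$. The square bracket then has mean $\kappa^2g^2(1+V^2-2V^2)+O(\gamma)$. Since $\E U=k\kappa^2g^2$,
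\begin{equation}
\frac{\E W'}{\E U}=1+O(\gamma),\quad
\frac{\E W^{\text{all}}}{\E U}=e_0+O(\gamma),\quad
\frac{\E W^{\text{ref}}}{\E U}=e_0+O(\gamma+1/k). \label{means}
\end{equation}

\emph{Second moments.} The variable $J/\nu$ is bounded by $O(\gamma^{-3})$. The variables $|A^\pm|$, $|B^\pm|$ and $O/\nu$ are bounded by $O(\gamma^{-2})$, and $|y|\le\gamma^{-1}$. All of them have mean $O(1)$ and vanish on code rounds. Put $\Gamma=\gamma^{-6}$ when using $W^{\text{all}}$ and $\Gamma=\gamma^{-4}$ when using $W^{\text{ref}}$.

Each pair term of $W$ or $W'$ is bounded in modulus by a fixed number of products $h_ih'_j$ of these variables, with $\sup h\,\sup h'=O(\Gamma)$. Use $\E h^2\le(\sup h)\E h$ and count identical, overlapping and disjoint pairs. This gives
\begin{equation}
\E W^2,\ \E W'^2=O(\Gamma+k\gamma^{-3}+k^2)=O(\Gamma). \label{second}
\end{equation}

\emph{Clipping.} Comparing Poisson probabilities shows that the test-round part of $\rho$ is at most $\bar t\rho$, where $\bar t=t+2\e^{\mu-\nu}p_\nu/p_\mu=O(\gamma)$. Let $T$ be the number of test rounds in a block. By Eq.~(\ref{cond}) and a union bound, every attack has conditional probability
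\begin{equation}
\Pr[T\ge T_0]\le(k\bar t)^{T_0}/T_0!.
\end{equation}
Take $T_0=\lceil\ln(1/\gamma)\rceil$, and let $\delta_0$ be this bound multiplied by $\sup(|W|+|W'|)=O(k\Gamma)$. Since $k\bar t=O(1)$, $\delta_0$ vanishes faster than any power of $\gamma$.

The clipped statistics $W\mathbf 1[T<T_0]+\delta_0$ and $W'\mathbf 1[T<T_0]-\delta_0$ are admissible, because the tail bound holds for every $M\ge0$. They still obey Eqs.~(\ref{means}) and (\ref{second}), and they allow $\omega=O(\Gamma T_0^2/k)$.

\emph{Fluctuations.} Use the clipped statistics with $\lambda=\gamma k/\Gamma$, so that $\lambda\omega=O(\gamma T_0^2)\to0$. Take $n$ to be a multiple of $k$ with
\begin{equation}
n\ge\frac{L\Gamma}{k\gamma^2}. \label{n}
\end{equation}
Then $L/\lambda\le\gamma n$. Since $Z_b\le k/2$, the quadratic terms in Eq.~(\ref{finite}) have mean $O(\lambda\Gamma n/k)=O(\gamma n)$. The sums $\sum_bW_b$, $\sum_bW'_b$ and $N_1$ have variance $O(\Gamma n/k)=O(\gamma^2n^2)$.

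For $W^{\text{ref}}$ take $k=2\lceil1/\gamma\rceil$, so that its bias in Eq.~(\ref{means}) is $O(\gamma)$. For either statistic, the inequalities of Markov and Chebyshev now give, with probability at least $0.9$,
\begin{equation}
N_1,\ N_1^L=n\kappa^2g^2[1+O(\gamma)],\qquad \bar e=e_0+O(\gamma).
\end{equation}
Condition (\ref{n}) reads $n\ge L\gamma^{-8}/k$ for $W^{\text{all}}$, and follows from $n\ge L\gamma^{-5}$ for $W^{\text{ref}}$. This proves (ii), and (i) follows from Eq.~(\ref{finite}).

\section{Proof of the lower bounds}\label{lower}
We construct attacks that raise the phase error rate while barely changing the data. Eve runs the model channel but counts the photons $r_i=(r_i^a,r_i^b)$ lost in the two arms. Given the intensities, these counts are independent Poisson variables, independent of the phases and of the light that arrives. She then draws the signs $f_i$ from their original distribution multiplied by a factor $\Lambda$ built from
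\begin{equation}
z_i=u(r_i)\,\frac{f_i-V}{1-V^2},\qquad u(0,0)=1.
\end{equation}
Write $\E_0$ for the mean on the model channel. Then $\E_0[z_i|r_i]=0$ and $\E_0[f_iz_i|r_i]=u(r_i)$. Each $\Lambda$ below is multilinear in the $z_i$ with constant term one. It therefore defines a valid attack whenever it is nonnegative.

These attacks do not change the distribution of the pairing or of the set of untagged pairs. An untagged pair has $r_i=r_j=(0,0)$, and it has a phase error exactly when $f_if_j=-1$.

Let the \emph{record} consist of all intensities, phases and announcements. Its likelihood ratio $\mathcal L$ relative to the model is $\Lambda$ with each $z_i$ replaced by
\begin{equation}
\xi_i=\E[u(r_i)\mid\alpha_i,\beta_i]\;\E_0\Big[\frac{f_i-V}{1-V^2}\,\Big|\,\text{record of round }i\Big].
\end{equation}
On the model channel the $\xi_i$ are independent with mean zero. If $\alpha_i=0$ or $\beta_i=0$, the announced sign is independent of $f_i$, so $\xi_i=0$.

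Suppose an attack gives $\Nph>(e_0+\gamma)N_1$ with probability at least $0.8$. By (i), it gives $\bar e>e_0+\gamma$ with probability at least $0.7$. By (ii), that event has probability at most $0.1$ on the model channel. The estimate is a randomized function of the record, and its distribution does not depend on how the untagged qubits are measured. Hence $0.6\le\frac12\E_0|\mathcal L-1|$, which implies
\begin{equation}
\E_0\mathcal L^2>2. \label{need}
\end{equation}
We apply this to three attacks. Put $\nu'=(1-\eta)\nu$ and $\mu'=(1-\eta)\mu$.

\emph{The decoy must be weak.} Take $\Lambda=\prod_i(1-\epsilon z_i)$ with $\epsilon=4\gamma/V$. Untagged pairs then have independent phase errors with probability $[1-(V-\epsilon)^2]/2\ge e_0+2\gamma$. By (ii) and Chebyshev's inequality, Eq.~(\ref{need}) must hold for small $\gamma$ whenever $\Lambda\ge0$.

Let $u$ take the values $1$, $-(1/\nu'+1/\mu')$ and $2/(\nu'\mu')$ at $r^a=0,1,2$, and vanish for $r^a>2$. Then
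\begin{equation}
\E[u\mid\alpha]=\e^{-(1-\eta)\alpha}(1-\alpha/\nu)(1-\alpha/\mu),
\end{equation}
so every $\xi_i$ vanishes and $\mathcal L=1$. Since $\sup|u|=O(1/\nu)$, this attack is valid once $\nu/\gamma$ exceeds a constant, contradicting Eq.~(\ref{need}). Therefore $\nu=O(\gamma)$ and $\varrho=O(p_\nu^2\nu)=O(\gamma^3)$.

\emph{A bound for every range.} From now on let $u(r)=u_1(r^a)u_1(r^b)$, where $u_1(0)=1$, $u_1(1)=-1/\mu'$ and $u_1=0$ otherwise. The $z_i$ are now bounded by a constant. Since $\E[u_1\mid\alpha=\mu]=0$, the variable $\xi_i$ vanishes except on $(\nu,\nu)$ clicks, and
\begin{equation}
v_\xi:=\E_0\xi_i^2=O(\varrho)=O(\gamma^3).
\end{equation}
The same product $\Lambda$ is valid for small $\gamma$. It gives $\E_0\mathcal L^2=(1+\epsilon^2v_\xi)^n\le\e^{O(n\gamma^5)}$. Equation~(\ref{need}) forces $n=\Omega(\gamma^{-5})$.

\emph{A bound for short range.} Eve cuts the list of clicks into segments of length $K=20k$ with a uniformly random offset. She pads the end segments with dummy clicks having $z_i=0$. In each segment she secretly draws a uniform perfect matching $\mathcal M$ and uses
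\begin{equation}
\Lambda=\prod_{\{i,j\}\in\mathcal M}(1-\epsilon z_iz_j),\qquad \epsilon=16\gamma(K-1).
\end{equation}
This is nonnegative for $k\le C_1/\gamma$ if $C_1$ is small enough.

A pair fewer than $k$ places apart is cut with probability below $1/20$. By Markov's inequality, at most half of the untagged pairs of this kind are cut, with probability at least $0.9$. Together with (ii), this shows that with probability at least $0.81$, $N_1\ge\gamma^{-3}$ and at least a quarter of the untagged pairs lie within segments.

Condition on such an offset and set of untagged pairs, and on the lost photon numbers. An untagged pair within a segment has error probability $e_0+\epsilon/[2(K-1)]=e_0+8\gamma$. Any other untagged pair has error probability $e_0$. The conditional mean of $\Nph$ is thus at least $(e_0+2\gamma)N_1$.

Two untagged pairs have independent errors unless they meet a common segment, and each pair meets $O(K)$ others in this way. Even then, their four signs keep the original product distribution unless Eve matches two of the four clicks. That has probability at most $6/(K-1)$, so each covariance is $O(1/K)$. The conditional variance of $\Nph$ is therefore $O(N_1)$. Chebyshev's inequality gives $\Nph>(e_0+\gamma)N_1$ with overall probability at least $0.81[1-O(\gamma)]\ge0.8$, and Eq.~(\ref{need}) applies.

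Add the offset to the record, which can only increase $\E_0\mathcal L^2$. A given set $\mathcal S$ of $2j$ clicks in a segment is a union of edges of $\mathcal M$ with probability $\binom{K/2}j/\binom K{2j}$. Averaging over $\mathcal M$ gives
\begin{equation}
\mathcal L_{\text{seg}}=\sum_{j=0}^{K/2}(-\epsilon)^j\frac{\binom{K/2}j}{\binom K{2j}}\sum_{|\mathcal S|=2j}\ \prod_{i\in\mathcal S}\xi_i.
\end{equation}
The products for distinct sets are orthogonal, and $\binom{K/2}j^2\le\binom K{2j}$ by Vandermonde's identity. Hence
\begin{equation}
\E_0\mathcal L_{\text{seg}}^2\le\sum_j(\epsilon v_\xi)^{2j}\frac{\binom{K/2}j^2}{\binom K{2j}}\le\frac1{1-\epsilon^2v_\xi^2}=1+O(k^2\gamma^8).
\end{equation}
There are at most $n/K+2=O(n/k)$ independent segments, since $n\ge\gamma^{-3}\ge K$. Thus $\E_0\mathcal L^2\le\e^{O(nk\gamma^8)}$, and Eq.~(\ref{need}) forces $n=\Omega(\gamma^{-8}/k)$. This completes the proof of the theorem.

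\begin{thebibliography}{99}
\bibitem{BB84} C. H. Bennett and G. Brassard, in \emph{Proc. IEEE Int. Conf. on Computers, Systems and Signal Processing} (1984), p.~175.
\bibitem{decoy} W.-Y. Hwang, Phys. Rev. Lett. \textbf{91}, 057901 (2003); X.-B. Wang, \emph{ibid.} \textbf{94}, 230503 (2005); H.-K. Lo, X. Ma, and K. Chen, \emph{ibid.} \textbf{94}, 230504 (2005); X. Ma, B. Qi, Y. Zhao, and H.-K. Lo, Phys. Rev. A \textbf{72}, 012326 (2005).
\bibitem{MDI} H.-K. Lo, M. Curty, and B. Qi, Phys. Rev. Lett. \textbf{108}, 130503 (2012).
\bibitem{TF} M. Lucamarini, Z. L. Yuan, J. F. Dynes, and A. J. Shields, Nature \textbf{557}, 400 (2018).
\bibitem{SNS} X.-B. Wang, Z.-W. Yu, and X.-L. Hu, Phys. Rev. A \textbf{98}, 062323 (2018).
\bibitem{PLOB} S. Pirandola, R. Laurenza, C. Ottaviani, and L. Banchi, Nat. Commun. \textbf{8}, 15043 (2017).
\bibitem{MP} P. Zeng, H. Zhou, W. Wu, and X. Ma, Nat. Commun. \textbf{13}, 3903 (2022).
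\bibitem{AMDI} Y.-M. Xie \emph{et al.}, PRX Quantum \textbf{3}, 020315 (2022).
\bibitem{Wang} Z.-H. Wang \emph{et al.}, Tight finite-key analysis for mode-pairing quantum key distribution, arXiv:2302.13481.
\bibitem{Zhou} Y. Zhou \emph{et al.}, Precise phase error rate analysis for quantum key distribution with phase postselection, arXiv:2312.06385.
\bibitem{filter} L. Zhou \emph{et al.}, Experimental quantum communication overcomes the rate-loss limit without global phase tracking, arXiv:2212.14190.
\bibitem{Lu} Y.-F. Lu \emph{et al.}, Security analysis of mode-pairing quantum key distribution with flexible pairing strategy, arXiv:2505.10868.
\bibitem{repair} The 2025 re-pairing proposal, as described in the introduction of Ref.~\cite{Lu}.
\bibitem{sharp} V. Mannalath, V. Zapatero, and M. Curty, Sharp finite statistics for quantum key distribution, arXiv:2410.04095. See also \emph{Tight analytical bounds for decoy-state quantum key distribution}, arXiv:2612.24964.
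\bibitem{num} \'A. Navarrete, G. Curr\'as-Lorenzo, M. Pereira, and M. Curty, Numerical security analysis for practical quantum key distribution, arXiv:2605.12984.
\bibitem{LT} K. Tamaki, M. Curty, G. Kato, H.-K. Lo, and K. Azuma, Phys. Rev. A \textbf{90}, 052314 (2014).
\bibitem{Maeda} K. Maeda, T. Sasaki, and M. Koashi, Nat. Commun. \textbf{10}, 3140 (2019).
\bibitem{RR} T. Sasaki, Y. Yamamoto, and M. Koashi, Nature \textbf{509}, 475 (2014).
\bibitem{Hoeffding} W. Hoeffding, Ann. Math. Stat. \textbf{19}, 293 (1948).
\bibitem{bet} X. Fan, I. Grama, and Q. Liu, Electron. J. Probab. \textbf{20}, 1 (2015); I. Waudby-Smith and A. Ramdas, J. R. Stat. Soc. B \textbf{86}, 1 (2024).
\bibitem{EUR} M. Tomamichel and R. Renner, Phys. Rev. Lett. \textbf{106}, 110506 (2011). For the variable-length form used here, see D. Tupkary, S. Nahar, P. Sinha, and N. L\"utkenhaus, Phase error rate estimation in QKD with imperfect detectors, arXiv:2408.17349.
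\end{thebibliography}

\end{document}
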